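\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}

\title{A Period-by-Period Sensitivity Analysis of the Surrogate Index Approach: Sharp Bounds on Long-Term Treatment Effects at Any Horizon}
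\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper bounds a long-term average treatment effect (ATE) when surrogacy may fail in every period between the end of an experiment and the date of the outcome. The observational data may be one long panel or a chain of short panels, the surrogates may be of any dimension, and the failure in each period is limited by a copula. We establish the identified set of the ATE for any number of periods. Its endpoints are values of a convex program over a sequence of surrogate indices. They cannot be obtained by iterating the two-sample bounds of \citet{fan2026}, which can return a single point when the identified set is as wide as possible. We then determine how failures accumulate. Gaussian copulas compose exactly, whatever the distribution of the data, and many small failures from a smooth family compose to a copula generated by a diffusion. The Frank and Plackett families share one limit, the normal shift model. Finally, we construct debiased confidence bounds that do not require the optimal indices to be estimated consistently.
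\end{abstract}

\section{Introduction}

Experiments often end years before the outcome of interest is realized. The surrogate index (SI) of \citet{athey2025} bridges the gap with an observational sample that records both the short-term outcomes and the long-term outcome. It identifies the average treatment effect (ATE) under the surrogacy assumption of \citet{prentice1989}: given the short-term outcomes, treatment carries no information about the long-term outcome.

\citet{fan2026} relax this assumption through the conditional copula of treatment and outcome. They show that weighted surrogate indices (WSIs) identify the ATE when the copula is known, and give sharp bounds when it lies between two known copulas. Their analysis crosses the whole horizon in one step, which leaves three questions open. First, how large is the sensitivity parameter? It summarizes years of unobserved effects, and nothing in the experiment is on the same scale. Second, which family of copulas should be used? Their evidence that the family matters little is numerical. Third, what can be learned if no observational sample spans the horizon? Applied work then combines several panels \citep{garcia2020} or iterates a short-run relation \citep{huang2023}, and an assumption of the surrogacy type is needed at every step.

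This paper addresses the three questions with one model. In each period, a copula limits the dependence between treatment and the next state, given the current state. The independence copula gives surrogacy, and the upper Fr\'echet copula gives no restriction. A bound for one period can be compared with the periods that the experiment did observe.

Our main result, Theorem \ref{thm:main}, is the identified set of the ATE for any number of periods, any state spaces, and any bounding copulas that are concave in each argument. A new difficulty appears as soon as there are two steps. The surrogacy score after the first step is not identified. Moreover, a violation that reveals more about treatment today leaves less room for a violation tomorrow. Using the extreme copula at each step therefore need not give the extreme ATE, and the resulting interval can exclude the truth. We show that the sharp bound is the minimum of a convex function of a sequence of indices. What is passed back from one period to the preceding one is the derivative of a weighted index with respect to the score. For Gaussian data the program is finite dimensional. In the worst case it is a minimum cut problem, and one joint distribution attains the bound at all outcome thresholds.

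Our second result, Theorem \ref{thm:comp}, gives the smallest one-step copula implied by the bounds for the separate periods. Gaussian copulas compose like partial correlations, with no normality assumption on the data. For a smooth family and many small violations, the composition depends on the family only through one function, which serves as the volatility of a diffusion. The Frank and Plackett families, which \citet{fan2026} compare in their application, have the same limit. It is the model in which treatment shifts a latent normal score, by about $2.6(\sum_t\varrho_t^2)^{1/2}$ standard deviations when the per-period Kendall's taus are $\varrho_t$.

Third, we develop debiased inference. Every choice of indices gives a valid bound, so errors in solving the convex program widen the confidence interval without invalidating it. Errors in the other nuisance functions enter at second order.

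Several earlier results are close to ours. The two-sample worst case is the short and long regression problem of \citet{cross2002}. Bounds from overlapping marginals are studied by \citet{ruschendorf1991} and \citet{embrechts2010}. For finite states, one event and no sensitivity restriction, \citet{wald2017} reduce the chain problem to maximum flow, and Section \ref{sec:worst} extends their observation. \citet{tan2025} gives recursive bounds under sequential confounding, where treatments and outcomes are observed together. Theorem \ref{thm:comp} is inspired by the central limit theorem for differential privacy of \citet{dong2022}. Their constraints compare the two conditional distributions without reference to the score, and their limit is the normal shift model. Copula constraints move with the score and lead to a family of diffusion limits. Our inference combines cross-fitted dual bounds \citep{ji2023,dorn2025} with the quantile correction of \citet{fan2026}. \citet{hung2026} and \citet{liu2026} take a different route and restore point identification with proxies or instruments.

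Section \ref{sec:setup} gives the setup. Section \ref{sec:id} establishes the identified set, and Section \ref{sec:worst} treats the worst case. Section \ref{sec:comp} studies composition, Section \ref{sec:inf} develops inference, and Section \ref{sec:concl} concludes. Proofs are in the appendices.

\section{Setup and Identification Under Sequential Surrogacy}\label{sec:setup}

Let $W\in\{0,1\}$ be the treatment and $S_1,\dots,S_T$, $T\ge2$, be states with values in standard Borel spaces. The baseline covariates $X$ are a component of every $S_t$, and the long-term outcome $Y$ is a component of $S_T$. Potential values are $S_t(w)$ and $Y(w)$. Unless stated otherwise, $P$ and $\E$ refer to the experimental population. The target is $\tau:=\E[Y(1)-Y(0)]$.

\begin{assumption}[Samples]\label{as:samples}
Sample $0$ is a random sample of $(W,S_1)$ from the experimental population. For $t=1,\dots,T-1$, sample $t$ is a random sample of $(S_t,S_{t+1})$ from a possibly different population.
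\end{assumption}

\begin{example}[Designs]
(i) In a \emph{long panel}, $S_t$ is the history of a unit up to date $t$, so that $S_t$ is a function of $S_{t+1}$. One observational data set supplies samples $1,\dots,T-1$. (ii) In a \emph{chain of short panels}, $S_t$ collects the variables that samples $t-1$ and $t$ share. (iii) When $T=2$, we have the design of \citet{athey2025} and \citet{fan2026}.
\end{example}

\begin{assumption}[Unconfoundedness]\label{as:unconf}
Given $X$, $W$ is independent of $(S_t(w))_{t,w}$. The propensity score $e(X):=P(W=1\mid X)$ is bounded away from $0$ and $1$, and $Y$ is bounded.
\end{assumption}

\begin{assumption}[Comparability]\label{as:compar}
For $t\ge1$, the law of $S_{t+1}$ given $S_t$ is the same in sample $t$ as in the experimental population. The law of $S_t$ in the experimental population has a density $\omega_t$ with respect to its law in sample $t$.
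\end{assumption}

By induction, the law $P_0$ of $(W,S_1)$ and the laws $P_t$ of $(S_t,S_{t+1})$ are identified. Let $\cQ$ be the set of laws of $(W,S_1,\dots,S_T)$ with these margins. Every $Q\in\cQ$ is consistent with the data and the assumptions: given $X$, draw $(S_t(w))_t$ from $Q(\cdot\mid W=w,X)$ independently of $W$. Put
\[
Z:=\frac{Y}{e(X)(1-e(X))},\qquad \bar z:=\operatorname{ess\,sup}|Z|.
\]
Inverse probability weighting gives
\begin{equation}\label{eq:ipw}
\tau=\E_Q[WZ]-\E[e(X)Z],
\end{equation}
and only the first term is not identified.

\emph{Sequential surrogacy} means that $W$ and $S_{t+1}$ are independent given $S_t$, for every $t$. Define $g_T:=Z$ and $g_t(S_t):=\E[g_{t+1}(S_{t+1})\mid S_t]$. Under sequential surrogacy, $\E[Wg_{t+1}]=\E[Wg_t]$ for each $t$, so $\tau$ equals
\[
\tau_\Pi:=\E[(W-e(X))g_1(S_1)].
\]
In a long panel, $\tau_\Pi$ is the ATE on the SI.

\section{Partial Identification Without Sequential Surrogacy}\label{sec:id}

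\subsection{Copula Bounds and Weighted Indices}

Let $\rho_t(s):=Q(W=1\mid S_t=s)$ be the surrogacy score at date $t$. Only $\rho_1$ is identified.

\begin{assumption}[Copula Bounds]\label{as:cop}
For $t=1,\dots,T-1$ there is a known copula $K_t$, concave in each argument, such that for every Borel set $B$, almost surely,
\begin{equation}\label{eq:model}
Q(W=1,\,S_{t+1}\in B\mid S_t)\le K_t\big(\rho_t(S_t),\,P(S_{t+1}\in B\mid S_t)\big).
\end{equation}
\end{assumption}

Write $\cQ(K)$ for the laws in $\cQ$ that satisfy \eqref{eq:model}. The restriction is two-sided, because it also applies to the complement of $B$. The independence copula $\Pi(a,p)=ap$ gives sequential surrogacy. The upper Fr\'echet copula $C_+(a,p)=\min(a,p)$ imposes nothing. The Gaussian, Frank, Plackett, Clayton and Gumbel copulas with positive dependence are concave in each argument and lie between these two.

\begin{remark}
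If the experiment lasts several periods, both sides of the analogous inequality are identified for those periods. The bounds $K_t$ can thus be judged against observed quantities, much as \citet{rambachan2023} use pre-treatment trends.
\end{remark}

Let $k_t(a,p):=\partial_pK_t(a,p)$, a right derivative. As a function of $p$, it is nonincreasing, takes values in $[0,1]$ and integrates to $a$.

\begin{definition}[Weighted Index]
For a bounded function $g$ of $S_{t+1}$, let $q_g(p\mid s)$ be the $(1-p)$-quantile of $g(S_{t+1})$ given $S_t=s$. For $a\in[0,1]$, define
\[
\Psi_t(a,g\mid s):=\int_0^1q_g(p\mid s)\,k_t(a,p)\,dp.
\]
\end{definition}

The ratio $\Psi_t/a$ is the treated-arm WSI of \citet{fan2026} for the outcome $g$, the score $a$ and the survival copula associated with $K_t$.

\subsection{The Identified Set of the ATE}

Let $\cF$ be the set of sequences $f=(f_1,\dots,f_{T-1})$, where $f_t$ is a Borel function of $S_t$ with $|f_t|\le\bar z$. We always set $f_T:=Z$. Define
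\begin{equation}\label{eq:J}
J(f):=\E[Wf_1(S_1)]+\sum_{t=1}^{T-1}\E\Big[\max_{a\in[0,1]}\big\{\Psi_t(a,f_{t+1}\mid S_t)-af_t(S_t)\big\}\Big].
\end{equation}
Each term of $J$ involves one margin $P_t$ only, so $J$ is identified.

\begin{theorem}[Identified Set]\label{thm:main}
Suppose Assumptions \ref{as:samples}--\ref{as:compar} and \ref{as:cop} hold. The identified set of $\tau$ is a closed interval $[\tau_-,\tau_+]$. The function $J$ is convex, and
\[
\tau_+=\min_{f\in\cF}J(f)-\E[e(X)Z].
\]
The same formula with $-Y$ in place of $Y$ gives $-\tau_-$. If $f$ attains the minimum and $Q\in\cQ(K)$ attains $\tau_+$, then $a=\rho_t(S_t)$ attains the $t$-th maximum in \eqref{eq:J} almost surely.
\end{theorem}

When $T=2$, the theorem gives $\tau_+=\E[\Psi_1(\rho_1(S_1),Z\mid S_1)]-\E[e(X)Z]$, the ATE on WSIs in \citet{fan2026}. For general $T$, smooth $K_t$ and an interior score, the last statement of the theorem becomes
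\[
f_t(s)=\int_0^1q_{f_{t+1}}(p\mid s)\,\partial_a\partial_pK_t(\rho_t(s),p)\,dp.
\]
At the last step, the right side is, up to scale, the function $d_{C_o}$ that appears as a correction term in their orthogonal moment. The scores $\rho_t$ evolve forward and the indices $f_t$ evolve backward, and each depends on the other. The next example shows that this interaction cannot be ignored.

\begin{example}[Iterating the Two-Sample Bounds Fails]\label{ex:fail}
Let $T=3$, $e=1/2$ and $S_3=Y$, with no covariates. Let $S_2$ and $Y$ be uniform on $[0,1]$, and let each of $P_0,P_1,P_2$ be a product measure. Take $K_1=K_2=C_+$.

If the first step uses either Fr\'echet copula, then $W$ is a function of $S_2$. It is therefore independent of $Y$, and the ATE is $0$ whatever copula the second step uses. Iteration returns the single point $0$. However, $W=\one\{Y>1/2\}$ and $W=\one\{Y<1/2\}$, with $S_1,S_2$ independent noise, both belong to $\cQ$. The identified set is $[-1/2,1/2]$, the widest that the marginal laws of $W$ and $Y$ allow.

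The failure is not special to $C_+$. For any $K_2$ that is strictly concave in $a$, Jensen's inequality shows that $\tau_+$ is attained only if $\rho_2$ is constant, that is, only if surrogacy holds at the first step.
\end{example}

\subsection{Surrogacy Bias}

Choosing $f_t=g_t$ in Theorem \ref{thm:main} shows that violations in different periods add up at most in quadrature.

\begin{corollary}\label{cor:bias}
Let $\delta_t^2:=\sup_a\int_0^1(k_t(a,p)-a)^2dp$. Under the assumptions of Theorem \ref{thm:main},
\[
|\tau-\tau_\Pi|\le\Big(\sum_{t=1}^{T-1}\delta_t^2\Big)^{1/2}\big(\Var\,Z-\Var\,g_1(S_1)\big)^{1/2}.
\]
\end{corollary}

\subsection{A Gaussian Illustration}

Let $\Phi$ and $\phi$ be the standard normal distribution function and density. In this subsection there are no covariates and $Y$ is unbounded. Suppose $S_t\sim N(0,I)$ and, under $P_t$,
\[
S_{t+1}=\Lambda_tS_t+\Gamma_t\varepsilon_t,
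\]
where $\varepsilon_t\sim N(0,I)$ is independent of $S_t$ and $\Gamma_t$ has full column rank. Let $Y=\beta'S_T$. Under $P_0$, let $W=\one\{\xi>c\}$, where $\xi\sim N(0,1)$ is jointly normal with $S_1$ and $\Cov(S_1,\xi)=\gamma_1$. The unknown law $Q$ need not be Gaussian.

\begin{proposition}\label{prop:gauss}
Let $K_t$ be the Gaussian copula with correlation $\vartheta_t\in[0,1]$. The identified set of $\tau$ consists of the values $\phi(c)\beta'\gamma_T/(e(1-e))$ over all sequences with
\[
\gamma_{t+1}=\Lambda_t\gamma_t+\Gamma_tu_t,\qquad |u_t|^2\le\vartheta_t^2(1-|\gamma_t|^2),\qquad t=1,\dots,T-1.
\]
\end{proposition}

For example, take scalar states with $\Lambda_t=0.9$, $\gamma_1=0.3$, $\beta>0$ and $\vartheta_t=\vartheta$. While it is positive, the smallest value of $\gamma_t$ follows
\[
\gamma_{t+1}=0.9\gamma_t-\vartheta\sqrt{0.19(1-\gamma_t^2)}.
\]
The sign of the ATE is identified up to $\vartheta\approx0.65$ with one step, $\vartheta\approx0.10$ with five steps, and $\vartheta\approx0.037$ with ten.

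\section{Worst-Case Bounds}\label{sec:worst}

For Borel sets $A_1,\dots,A_{T-1}$ and $A_T:=\{Z>z\}$, define
\[
\mathrm{cut}(A;z):=P(W=1,S_1\in A_1)+\sum_{t=1}^{T-1}P(S_t\notin A_t,\,S_{t+1}\in A_{t+1}),
\qquad \kappa(z):=\inf_A\mathrm{cut}(A;z).
\]
A treated unit that ends in $A_T$ either starts in $A_1$ or enters the sets at some step. Hence $Q(W=1,Z>z)\le\kappa(z)$ for every $Q\in\cQ$.

\begin{theorem}[Minimum Cuts]\label{thm:cut}
Suppose Assumptions \ref{as:samples}--\ref{as:compar} hold and $K_t=C_+$ for all $t$. Then
\begin{equation}\label{eq:hinge}
J(f)=\E[Wf_1(S_1)]+\sum_{t=1}^{T-1}\E\big[(f_{t+1}(S_{t+1})-f_t(S_t))_+\big].
\end{equation}
Every $Q\in\cQ$ that attains $\tau_+$ satisfies $Q(W=1,Z>z)=\kappa(z)$ for all $z$.
\end{theorem}

In an experiment without covariates, such a $Q$ makes $Y(1)$ stochastically largest and $Y(0)$ stochastically smallest. It therefore gives the sharp upper bound on every quantile treatment effect. This law takes over the role that the upper Fr\'echet copula plays for two samples.

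\section{From Per-Period Copulas to a One-Step Copula}\label{sec:comp}

In a long panel, a researcher may prefer the one-step analysis of \citet{fan2026}. We now find the copula that per-period beliefs justify for that analysis.

\begin{definition}\label{def:comp}
A copula $K^*$ is an \emph{$\epsilon$-composition} of $K_1,\dots,K_{T-1}$ if the following hold.

(i) In every long panel, every $Q\in\cQ(K)$ and every Borel set $B$ satisfy
\[
Q(W=1,S_T\in B\mid S_1)\le K^*\big(\rho_1(S_1),P(S_T\in B\mid S_1)\big)+\epsilon.
\]

(ii) For all $a,p\in(0,1)$, there are a long panel with $\rho_1\equiv a$, a law $Q\in\cQ(K)$ and a set $B$ with $P(S_T\in B)=p$ such that $Q(W=1,S_T\in B)\ge K^*(a,p)-\epsilon$.
\end{definition}

Apply (i) to $B=\{Z>z\}$ and integrate over $z$. This shows that $\tau_+$ is at most the one-step ATE on WSIs for $K^*$, plus $2\bar z\epsilon$. Part (ii) says that no appreciably smaller copula works for all data. For a given panel, Theorem \ref{thm:main} gives the exact bounds, which can be narrower.

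\begin{assumption}[Smooth Family]\label{as:smooth}
The copulas $K^\eta$, $\eta\in[0,\eta_0]$, are concave in each argument, $K^0=\Pi$, and $K^\eta(a,p)$ is $C^\infty$ in $(\eta,a,p)$ on $[0,\eta_0]\times[0,1]^2$. The following function is $C^\infty$ on $[0,1]$:
\[
\sigma(a):=\Big(\int_0^1\big(\partial_\eta\partial_pK^\eta(a,p)|_{\eta=0}\big)^2dp\Big)^{1/2}.
\]
\end{assumption}

The boundary conditions of a copula give $\sigma(0)=\sigma(1)=0$. Let $\mathsf B$ be a Brownian motion, let $R^a$ solve $dR_v=\sigma(R_v)\,d\mathsf B_v$ with $R_0=a$, and define
\[
K^*_v(a,p):=\min_{c\in[0,1]}\big\{cp+\E(R^a_v-c)_+\big\}.
\]
This is the integral of the upper quantiles of $R_v^a$ from $0$ to $p$. It is a copula, because $R^a$ is a martingale in $[0,1]$ and is nondecreasing in $a$.

\begin{theorem}[Composition]\label{thm:comp}
(i) If $K_t$ is Gaussian with correlation $\vartheta_t\in[0,1)$, then the Gaussian copula with correlation $\vartheta\ge0$ given by $1-\vartheta^2=\prod_t(1-\vartheta_t^2)$ is a $0$-composition.

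(ii) Suppose Assumption \ref{as:smooth} holds. For all $v_0,\epsilon>0$ there is $\bar\eta>0$ with the following property. For any $T$, if $K_t=K^{\eta_t}$, $\max_t\eta_t\le\bar\eta$ and $v:=\sum_t\eta_t^2\le v_0$, then $K^*_v$ is an $\epsilon$-composition.
\end{theorem}

The Frank, Plackett, Farlie--Gumbel--Morgenstern and Ali--Mikhail--Haq families can all be parameterized so that
\[
K^\eta(a,p)=ap+\eta\,a(1-a)p(1-p)+O(\eta^2).
\]
They satisfy Assumption \ref{as:smooth} with $\sigma(a)=a(1-a)/\sqrt3$, and their Kendall's tau is $2\eta/9+O(\eta^2)$.

\begin{corollary}[A Common Limit]\label{cor:shift}
For each of these four families, with $\mu^2=v/3$,
\[
K_v^*(a,p)=a\Phi(\mu-x),\quad\text{where }x\text{ solves }a\Phi(\mu-x)+(1-a)\Phi(-x)=p.
\]
\end{corollary}

This copula describes a latent score distributed as $N(\mu W,1)$. In terms of the per-period Kendall's taus $\varrho_t$, we have $\mu^2=\frac{27}{4}(1+O(\max_t\eta_t))\sum_t\varrho_t^2$. Thus, when surrogacy fails gradually, the choice among the four families has no effect in the limit.

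\section{Debiased Estimation and Inference}\label{sec:inf}

Fix $T$ and suppose that $e(\cdot)$ is known, as in a randomized experiment. Distinct data sets are independent, and $n$ is the smallest of their sizes. All nuisance estimates are computed on independent training data.

Let $\hat f$ be any estimate of the optimal indices, with $\hat f_T=Z$. Write $G_t:=\hat f_{t+1}(S_{t+1})$. Let $q_t(p\mid s)$ be the $(1-p)$-quantile of $G_t$ given $S_t=s$, and let $\hat q_t$ estimate it. Let $\hat a_t(s)$ be a measurable maximizer of $\int_0^1\hat q_t(p\mid s)k_t(a,p)dp-a\hat f_t(s)$ over $a\in[0,1]$. For smooth $K_t$, suppressing the argument $S_t$, define
\[
\psi_t:=k_t(\hat a_t,1)G_t-\int_0^1\big\{p\,\hat q_t(p)+(G_t-\hat q_t(p))_+\big\}\partial_pk_t(\hat a_t,p)\,dp-\hat a_t\hat f_t.
\]
For $K_t=C_+$, put $\psi_t:=(G_t-\hat f_t)_+$. Set $\hat H_T:=-e(X)Z$. Working backward, let $\hat H_t(S_t)$ estimate the regression of $\psi_t+\hat H_{t+1}$ on $S_t$, with error
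\[
b_t(s):=\E[\psi_t+\hat H_{t+1}\mid S_t=s]-\hat H_t(s).
\]
Let $\hat\omega_t$ estimate $\omega_t$, and let $\mathbb P_t$ denote the average over sample $t$. The estimator is
\[
\hat\tau_+:=\mathbb P_0[W\hat f_1+\hat H_1]+\sum_{t=1}^{T-1}\mathbb P_t\big[\hat\omega_t(\psi_t+\hat H_{t+1}-\hat H_t)\big].
\]
After adding up the terms that use the same data set, $\hat\tau_+$ is a sum of independent sample means. Let $s^2$ be its variance given the training data. Let $\hat s^2$ be the sum of the sample variances, each divided by its sample size.

\begin{assumption}[Regularity and Rates]\label{as:rates}
There is a constant $D$ such that, with probability tending to one:

(i) $\hat f_t,\hat q_t,\hat H_t,\hat\omega_t$ and $\omega_t$ are bounded by $D$, and $ns^2\ge1/D$.

(ii) For each $t$, either $K_t=C_+$, or all of the following hold: $K_t$ is $C^2$ on $[0,1]^2$; $\int_0^1\partial_a^2K_t(a,p)dp<0$ for all $a\in[0,1]$; and $G_t$ has a conditional density given $S_t$ that is bounded by $D$.

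In addition, with $L^2$ norms taken under the law of sample $t$ and a uniform $p$,
\[
\sum_{t:K_t\ne C_+}\|\hat q_t-q_t\|^2+\sum_t\|\hat\omega_t-\omega_t\|\,\|b_t\|=o_p(n^{-1/2}).
\]
\end{assumption}

Frank and Plackett copulas with positive dependence satisfy the conditions on $K_t$.

\begin{theorem}\label{thm:inf}
Suppose the assumptions of Theorem \ref{thm:main} and Assumption \ref{as:rates} hold. Let $\bar\tau:=J(\hat f)-\E[e(X)Z]$. Then $\bar\tau\ge\tau_+$ and
\[
(\hat\tau_+-\bar\tau)/\hat s\to_dN(0,1).
\]
Consequently, $\liminf_nP(\tau\le\hat\tau_++\Phi^{-1}(1-\alpha)\hat s)\ge1-\alpha$. If also $J(\hat f)-\min_{\cF}J=o_p(n^{-1/2})$, then $(\hat\tau_+-\tau_+)/\hat s\to_dN(0,1)$.
\end{theorem}

Applying the theorem to $-Y$ gives a lower confidence bound. For the worst-case bounds with all samples drawn from one population, one can take $\hat\omega_t=1$, and no rate condition remains.

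\section{Concluding Remarks}\label{sec:concl}

We have characterized the long-term ATE when surrogacy can fail in every period, for long panels and for chains of short panels. The results also say which one-step copula corresponds to given per-period beliefs, and how its parameter grows with the horizon.

The analysis has limits. The treatment is binary, and comparability is maintained throughout. Theorem \ref{thm:comp} is sharp over data distributions, not for each one, and its second part excludes families that are not smooth at the corners, such as Clayton and Gumbel. Theorem \ref{thm:inf} treats $K_t$ as given and makes no efficiency claim. Inference that accounts for calibrating $K_t$ from the observed periods is a natural next step.

\appendix

\section{Proofs in Section \ref{sec:id}}

Let $\cR_t$ be the set of $r\in L^2(P_t)$ with $0\le r\le1$ such that, for each Borel set $B$, almost surely,
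\begin{equation}\label{eq:R}
\E[r\one_B(S_{t+1})\mid S_t]\le K_t\big(\E[r\mid S_t],P(S_{t+1}\in B\mid S_t)\big).
\end{equation}

\begin{lemma}\label{lem:one}
(i) $\cR_t$ is convex and weakly compact, and it contains every $[0,1]$-valued function of $S_t$.

(ii) For bounded $g=g(S_{t+1})$ and $f=f(S_t)$, each $r\in\cR_t$ satisfies $\E[rg\mid S_t]\le\Psi_t(\E[r\mid S_t],g\mid S_t)$, and
\[
\max_{r\in\cR_t}\E[r(g-f)]=\E\Big[\max_{a\in[0,1]}\{\Psi_t(a,g\mid S_t)-af\}\Big].
\]

(iii) For $r\in\cR_t$ and $a=a(S_t)\in[0,1]$, there is $r'\in\cR_t$ with $\E[r'\mid S_t]=a$ and $\E|r'-r|=\E\big|a-\E[r\mid S_t]\big|$.
\end{lemma}

\begin{proof}
(i) Since $K_t$ is concave in its first argument, \eqref{eq:R} is preserved by mixtures, including mixtures whose weights depend on $S_t$. Since $K_t$ is continuous, $\cR_t$ is closed in $L^2$. A bounded closed convex set in $L^2$ is weakly compact. Concavity in the second argument gives $K_t(a,p)\ge ap$, which proves the last claim.

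(ii) Let $m$ be a lower bound of $g$. By Fubini's theorem,
\begin{equation}\label{eq:layer}
\Psi_t(a,g\mid s)=am+\int_m^\infty K_t\big(a,P(g>y\mid S_t=s)\big)\,dy.
\end{equation}
Similarly, $\E[rg\mid S_t]=m\E[r\mid S_t]+\int_m^\infty\E[r\one\{g>y\}\mid S_t]\,dy$. Apply \eqref{eq:R} to $\{g>y\}$ for rational $y$, and extend to all $y$ by right continuity. This gives the stated inequality, and hence ``$\le$'' in the displayed identity.

By \eqref{eq:layer}, $\Psi_t$ is concave and continuous in $a$. So the smallest maximizer $a(s)$ of $\Psi_t(a,g\mid s)-af(s)$ is measurable. On an extended probability space, the conditional distributional transform gives a uniform variable $U$, independent of $S_t$, with $g=q_g(U\mid S_t)$ almost surely. Put
\[
r:=\E[k_t(a(S_t),U)\mid S_t,S_{t+1}].
\]
Then $\E[r\mid S_t]=a(S_t)$ and $\E[rg\mid S_t]=\Psi_t(a(S_t),g\mid S_t)$. Because $k_t(a,\cdot)$ is nonincreasing, its expectation on an event of conditional probability $p$ is at most $\int_0^pk_t(a,u)du=K_t(a,p)$. Hence $r\in\cR_t$.

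(iii) Write $\rho=\E[r\mid S_t]$. Let $r'=(a/\rho)r$ where $a<\rho$, let $r'=r+(1-r)(a-\rho)/(1-\rho)$ where $a>\rho$, and let $r'=r$ elsewhere. This mixes $r$ with the constants $0$ and $1$, so $r'\in\cR_t$. Given $S_t$, the difference $r'-r$ has constant sign and mean $a-\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\textbf{Step 1: Reduction to one function per period.} Put $r_0:=W$. Call $r=(r_1,\dots,r_{T-1})\in\cR:=\prod_t\cR_t$ \emph{balanced} if
\[
\E[r_{t-1}\mid S_t]=\E[r_t\mid S_t],\qquad t=1,\dots,T-1.
\]
If $Q\in\cQ(K)$, then $r_t=Q(W=1\mid S_t,S_{t+1})$ is balanced, and $\E_Q[WZ]=\E[r_{T-1}Z]$.

Conversely, let $r$ be balanced. Consecutive measures in the list
\[
P_0(W=1,\cdot),\ r_1P_1,\ \dots,\ r_{T-1}P_{T-1}
\]
have the same marginal on their common state. The gluing lemma gives a measure $Q^1$ on paths $(S_1,\dots,S_T)$ with these margins. In the same way, $P_0(W=0,\cdot)$ and the measures $(1-r_t)P_t$ give a measure $Q^0$. Define $Q(W=w,\cdot):=Q^w$. It has margins $P_t$ and satisfies $Q(W=1\mid S_t,S_{t+1})=r_t$. Thus $Q\in\cQ(K)$.

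The balanced sequences form a convex, weakly compact set. It is nonempty, since it contains the sequence defined by $r_t=\E[r_{t-1}\mid S_t]$. By \eqref{eq:ipw}, the identified set is therefore a closed interval. Let $V$ be the maximum of $\E[r_{T-1}Z]$ over balanced $r$, so that $\tau_+=V-\E[e(X)Z]$.

\textbf{Step 2: An exact penalty.} For any $r\in\cR$, let $d_t(r):=\E\big|\E[r_{t-1}\mid S_t]-\E[r_t\mid S_t]\big|$. Set $r_0'=W$. Successively choose $r'_t$ by Lemma \ref{lem:one}(iii), applied to $r_t$ and $a=\E[r'_{t-1}\mid S_t]$. Then $r'$ is balanced, and
\[
\E|r'_t-r_t|\le\E|r'_{t-1}-r_{t-1}|+d_t(r).
\]
It follows that $\E[r_{T-1}Z]-\bar z\sum_td_t(r)\le\E[r'_{T-1}Z]\le V$. Since $d_t(r)=0$ for balanced $r$,
\begin{equation}\label{eq:pen}
V=\max_{r\in\cR}\Big\{\E[r_{T-1}Z]-\bar z\sum_td_t(r)\Big\}.
\end{equation}

\textbf{Step 3: Duality.} Define
\begin{align*}
L(r,f)&:=\E[Wf_1]+\sum_{t=1}^{T-1}\E[r_t(f_{t+1}-f_t)]\\
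&=\E[r_{T-1}Z]+\sum_{t=1}^{T-1}\E\big[f_t\big(\E[r_{t-1}\mid S_t]-\E[r_t\mid S_t]\big)\big].
\end{align*}
By the second line, $\min_{f\in\cF}L(r,f)$ is the expression maximized in \eqref{eq:pen}. By the first line and Lemma \ref{lem:one}(ii), $\max_{r\in\cR}L(r,f)=J(f)$. In particular, $J$ is convex and weakly lower semicontinuous.

Both $\cR$ and $\cF$ are convex and weakly compact in $L^2$, and $L$ is affine and weakly continuous in each argument separately. Under these conditions the minimax theorem of \citet{sion1958} allows the maximum and minimum to be exchanged. Hence $V=\min_\cF J$.

Let $r$ be balanced and optimal. Then $L(r,f)=V$ for every bounded $f$, so
\begin{equation}\label{eq:weak}
J(f)\ge V\quad\text{for every bounded }f.
\end{equation}
If $f$ minimizes $J$, then $L(r,f)=J(f)$, so each $r_t$ attains the maximum in Lemma \ref{lem:one}(ii). The inequality in that lemma then forces $\rho_t=\E[r_t\mid S_t]$ to attain the inner maximum almost surely. Replacing $Y$ by $-Y$ gives the lower endpoint. \qed

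\subsection{Proof of Corollary \ref{cor:bias}}

Let $U$ be uniform. Given $S_t=s$, the variable $q_{g_{t+1}}(U\mid s)$ has mean $g_t(s)$, and $k_t(a,U)$ has mean $a$. Thus
\[
\Psi_t(a,g_{t+1}\mid s)-ag_t(s)=\Cov\big(q_{g_{t+1}}(U\mid s),k_t(a,U)\big)\le\delta_t\Var(g_{t+1}\mid S_t=s)^{1/2}.
\]
Also $\E[\Var(g_{t+1}\mid S_t)]=\Var\,g_{t+1}-\Var\,g_t$. Taking $f_t=g_t$ in \eqref{eq:weak} and using Jensen's inequality gives
\[
\tau_+-\tau_\Pi\le\sum_t\delta_t(\Var\,g_{t+1}-\Var\,g_t)^{1/2}.
\]
Apply the Cauchy--Schwarz inequality, and repeat the argument for $-Y$. \qed

\subsection{Proof of Proposition \ref{prop:gauss}}

Let $\mathcal I(a):=\phi(\Phi^{-1}(a))$, so that $\mathcal I(e)=\phi(c)$.

\textbf{Necessity.} For $Q\in\cQ(K)$, define $\gamma_t:=\E_Q[WS_t]/\phi(c)$ and $u_t:=\E_Q[W\varepsilon_t]/\phi(c)$. These are well defined because $\varepsilon_t$ is a function of $(S_t,S_{t+1})$. The value of $\gamma_1$ agrees with the given one, the recursion holds, and $\tau=\phi(c)\beta'\gamma_T/(e(1-e))$.

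For a unit vector $h$, the variable $h'\varepsilon_t$ is a linear function of $S_{t+1}$ plus a function of $S_t$. The inequality in Lemma \ref{lem:one}(ii) extends to integrable functions by truncation. It gives $\E_Q[Wh'\varepsilon_t\mid S_t]\le\vartheta_t\mathcal I(\rho_t)$. Hence $\phi(c)|u_t|\le\vartheta_t\E\,\mathcal I(\rho_t)$.

We now use the reverse Bobkov inequality \citep{barthe2000}, whose proof is short. Let $N\sim N(0,1)$ be independent of $S_t$. The event $A=\{N>\Phi^{-1}(1-\rho_t(S_t))\}$ has probability $e$, and
\[
\E[\one_A\cdot(N,S_t)]=\big(\E\,\mathcal I(\rho_t),\ \phi(c)\gamma_t\big).
\]
The expectation of a standard normal variable on an event of probability $e$ is at most $\mathcal I(e)$. Applying this to each unit projection of $(N,S_t)$ shows that the displayed vector has norm at most $\phi(c)$. Therefore $|u_t|^2\le\vartheta_t^2(1-|\gamma_t|^2)$.

\textbf{Sufficiency.} Take a sequence that satisfies the constraints. Inductively $|\gamma_t|^2+|u_t|^2\le1$, so there is a normal vector $(\xi,S_t,\varepsilon_t)$ with $\Cov(S_t,\xi)=\gamma_t$ and $\Cov(\varepsilon_t,\xi)=u_t$. It has $\Cov(S_{t+1},\xi)=\gamma_{t+1}$. Glue the laws of consecutive triples $(\xi,S_t,S_{t+1})$ along $(\xi,S_{t+1})$, and set $W=\one\{\xi>c\}$.

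If $u_t=0$, then \eqref{eq:model} is immediate. Otherwise $Q(W=1\mid S_t,\varepsilon_t)$ is nondecreasing in $u_t'\varepsilon_t$. Among events of a given conditional probability, the left side of \eqref{eq:model} is therefore largest on a half-space $\{u_t'\varepsilon_t>x\}$. There it equals the Gaussian copula with correlation $|u_t|/\sqrt{1-|\gamma_t|^2}\le\vartheta_t$. Gaussian copulas increase with the correlation, so \eqref{eq:model} holds. \qed

\section{Proof in Section \ref{sec:worst}}

\subsection{Proof of Theorem \ref{thm:cut}}

For $K_t=C_+$, the set $\cR_t$ contains every $r$ with values in $[0,1]$. Lemma \ref{lem:one}(ii) then gives \eqref{eq:hinge}.

Let $f\in\cF$ minimize $J$ and let $Q$ attain $\tau_+$, so that $J(f)=\E_Q[WZ]$. Put $A^z_t:=\{f_t>z\}$. Since $(y'-y)_+=\int\one\{y\le z<y'\}dz$,
\[
\int_{-\bar z}^{\bar z}\mathrm{cut}(A^z;z)\,dz=J(f)+\bar zP(W=1)=\int_{-\bar z}^{\bar z}Q(W=1,Z>z)\,dz.
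\]
For every $z$ we have $\mathrm{cut}(A^z;z)\ge\kappa(z)\ge Q(W=1,Z>z)$. Hence equality holds for almost every $z\in[-\bar z,\bar z]$. Both $\kappa$ and $Q(W=1,Z>\cdot)$ are right continuous, because $|\kappa(z)-\kappa(z')|\le P(z<Z\le z')$ for $z<z'$. So equality holds on $[-\bar z,\bar z)$. For $z\ge\bar z$ take all $A_t$ empty, and for $z<-\bar z$ take each $A_t$ to be the whole space. \qed

\section{Proofs in Section \ref{sec:comp}}

\subsection{Proof of Theorem \ref{thm:comp}}

Define $\cT_t\varphi(a):=\int_0^1\varphi(k_t(a,p))\,dp$, and abbreviate $\rho_t(S_t)$ to $\rho_t$.

\textbf{Step 1: One period.} In a long panel, $\rho_t$ is a martingale. Apply \eqref{eq:model} to $B=\{\rho_{t+1}>c\}$, and write $p$ for its conditional probability. Then
\[
\E[(\rho_{t+1}-c)_+\mid S_t]\le K_t(\rho_t,p)-cp\le\int_0^1(k_t(\rho_t,u)-c)_+\,du.
\]
The variables $\rho_{t+1}$ and $k_t(\rho_t,U)$, with $U$ uniform, have the same conditional mean. They are therefore ordered in convex order. For every continuous convex $\varphi$,
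\begin{equation}\label{eq:cx}
\E[\varphi(\rho_{t+1})\mid S_t]\le\cT_t\varphi(\rho_t).
\end{equation}

Equality holds in the following \emph{reference panel}. Let $U_0,\dots,U_T$ be independent uniform variables, and set
\[
S_t=(U_1,\dots,U_t),\quad\rho_1=a,\quad\rho_{t+1}=k_t(\rho_t,U_{t+1}),\quad W=\one\{U_0\le\rho_T\}.
\]
The scores of this panel are the $\rho_t$. It satisfies \eqref{eq:model} because $k_t(a,\cdot)$ is nonincreasing.

\textbf{Step 2: Reduction to hinge functions.} Suppose that $K^*(a,p)=\min_c\{cp+\E(N^a-c)_+\}$ for random variables $N^a$ in $[0,1]$. Suppose also that in every long panel and for every $c\in[0,1]$,
\begin{equation}\label{eq:hingebd}
\E[(\rho_T-c)_+\mid S_1]\le\E(N^a-c)_+\big|_{a=\rho_1}+\epsilon,
\end{equation}
and that in the reference panel the two expectations differ by at most $\epsilon$.

Since $\rho_T\one_B\le c\one_B+(\rho_T-c)_+$, minimizing over rational $c$ gives Definition \ref{def:comp}(i). In the reference panel, let $B$ be a set of probability $p$ on which $\rho_T$ is largest, with ties broken by $U_1$. Then
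\[
Q(W=1,S_T\in B)=\min_c\{cp+\E(\rho_T-c)_+\},
\]
which gives Definition \ref{def:comp}(ii). It remains to verify these two conditions.

\textbf{Step 3: Gaussian copulas.} Let $x=\Phi^{-1}(a)$, $s=\sqrt{1-\vartheta^2}$ and $N\sim N(0,1)$. For the Gaussian copula with correlation $\vartheta$,
\[
\cT\varphi(a)=\E\,\varphi\big(\Phi((x+\vartheta N)/s)\big).
\]
Adding independent normal variables shows that the product of two such operators is a third one, and that the values of $s$ multiply.

Let $\varphi$ be convex and Lipschitz, and let $\vartheta>0$. The variable $(x+\vartheta N)/s$ has density $(s/\vartheta)\phi((x-sy)/\vartheta)$ at $y$. Differentiating under the expectation gives
\[
(\cT\varphi)'(a)=\int\varphi'(\Phi(y))\frac{\phi(y)\,\phi((x-sy)/\vartheta)}{\vartheta\,\phi(x)}\,dy=\E\,\varphi'\big(\Phi(sx+\vartheta N)\big).
\]
This is bounded and nondecreasing in $a$. So $\cT$ preserves convex Lipschitz functions, as it trivially does when $\vartheta=0$. We can thus iterate \eqref{eq:cx} to obtain \eqref{eq:hingebd} with $\epsilon=0$ and $N^a=\Phi((x+\vartheta N)/s)$, where $s^2=\prod_t(1-\vartheta_t^2)$. Equality holds in the reference panel. This proves (i).

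\textbf{Step 4: Smooth families.} Extend $\sigma$ to a smooth compactly supported function on $\mathbb R$. For a smooth convex $\varphi$, let $F(v,a):=\E\,\varphi(R_v^a)$. By the differentiability of stochastic flows \citep{kunita1990}, $F$ is smooth on $[0,v_0]\times[0,1]$. Its derivatives are bounded in terms of $v_0$ and those of $\varphi$ and $\sigma$, and
\[
\partial_vF=\tfrac12\sigma^2\partial_a^2F.
\]
The function $F$ is convex in $a$, by the argument of \citet{elkaroui1998}. Indeed, $\partial_aR^a$ is the stochastic exponential of $\int\sigma'(R^a)d\mathsf B$. Girsanov's theorem gives $\partial_aF=\E\,\varphi'(\tilde R^a_v)$, where $d\tilde R=\sigma\sigma'(\tilde R)dv+\sigma(\tilde R)d\mathsf B$ and $\tilde R_0=a$. This is nondecreasing in $a$ by the comparison theorem.

For uniform $U$, the variable $k_t(a,U)-a$ has mean zero, is $O(\eta_t)$, and has variance $\eta_t^2\sigma(a)^2+O(\eta_t^3)$, all uniformly in $a$. Taylor expansions in $a$ and in $v$ give
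\[
\cT_tF(v,\cdot)(a)=F(v,a)+\tfrac12\eta_t^2\sigma(a)^2\partial_a^2F(v,a)+O(\eta_t^3)=F(v+\eta_t^2,a)+O(\eta_t^3).
\]
Apply \eqref{eq:cx} for $t=T-1,\dots,1$, each time to the convex function $F(\sum_{j>t}\eta_j^2,\cdot)$. With $v=\sum_t\eta_t^2$, we obtain
\[
\E[\varphi(\rho_T)\mid S_1]\le F(v,\rho_1)+C_\varphi v_0\max_t\eta_t.
\]
In the reference panel, the same error bound holds in both directions.

Finally, convolve $(\cdot-c)_+$ with a fixed smooth kernel to obtain a convex function within $\epsilon/4$ of it. The derivatives of these functions, and hence the constants $C_\varphi$, are bounded uniformly in $c$. Choose $\bar\eta$ with $C_\varphi v_0\bar\eta\le\epsilon/2$. Then the conditions of Step 2 hold with $N^a=R_v^a$. This proves (ii). \qed

\subsection{Proof of Corollary \ref{cor:shift}}

Let $P(W=1)=a$, and observe a Brownian motion with drift $W/\sqrt3$. By Bayes' rule and It\^o's formula, the posterior probability of $W=1$ solves $dR=R(1-R)\,d\mathsf B/\sqrt3$, where $\mathsf B$ is the innovation process. At time $v$, the posterior is an increasing function of the standardized observation, which is $N(\mu W,1)$ with $\mu^2=v/3$. The value $K_v^*(a,p)$ is the probability that $W=1$ and the posterior lies in its upper tail of probability $p$. This is the stated expression. \qed

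\section{Proof in Section \ref{sec:inf}}

\subsection{Proof of Theorem \ref{thm:inf}}

The inequality $\bar\tau\ge\tau_+$ is \eqref{eq:weak}. Condition on training data that satisfy Assumption \ref{as:rates}(i)--(ii). Below, $C$ denotes constants that depend only on $D$, $T$, $\bar z$ and the copulas.

\textbf{Step 1: Bias in one period.} If $K_t=C_+$, then $\E\psi_t$ equals the $t$-th term of $J(\hat f)$ by \eqref{eq:hinge}. Otherwise fix $S_t=s$, and define
\[
h(a):=\Psi_t(a,\hat f_{t+1}\mid s)-a\hat f_t(s),\qquad\Delta^2:=\int_0^1(\hat q_t-q_t)^2(p\mid s)\,dp.
\]
Let $\ell_p(x):=px+\E[(G_t-x)_+\mid S_t=s]$. This function is minimized at $q_t(p\mid s)$, where it equals $\int_0^pq_t(u\mid s)du$ \citep{ru2002}. Its derivative is $D$-Lipschitz. Integration by parts gives
\[
\E[\psi_t\mid S_t=s]-h(\hat a_t)=-\int_0^1\{\ell_p(\hat q_t)-\ell_p(q_t)\}\,\partial_pk_t(\hat a_t,p)\,dp\in[0,C\Delta^2].
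\]

By \eqref{eq:layer} and the bound on the density,
\[
h''(a)\le D^{-1}\int_0^1\partial_a^2K_t(a,p)\,dp\le-m
\]
for a constant $m>0$. Let $a^*$ maximize $h$, and let $\hat h$ be the function that $\hat a_t$ maximizes. The difference $h-\hat h=\int_0^1(q_t-\hat q_t)k_t(\cdot,p)\,dp$ is $C\Delta$-Lipschitz in $a$. Hence
\[
\tfrac m2(a^*-\hat a_t)^2\le h(a^*)-h(\hat a_t)\le C\Delta|a^*-\hat a_t|,
\]
so $0\le h(a^*)-h(\hat a_t)\le C\Delta^2$. Combining the two bounds, $|\E[\psi_t\mid S_t=s]-h(a^*)|\le C\Delta^2$. Since $\omega_t\le D$, the mean $\E\psi_t$ differs from the $t$-th term of $J(\hat f)$ by at most $C\|\hat q_t-q_t\|^2$.

\textbf{Step 2: Total bias.} Let $\E_t$ denote expectation in the population of sample $t$. By Assumption \ref{as:compar}, the $t$-th observational term of $\hat\tau_+$ has mean
\[
\E_t[\hat\omega_tb_t]=\E[\psi_t+\hat H_{t+1}-\hat H_t]+\E_t[(\hat\omega_t-\omega_t)b_t].
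\]
The terms $\hat H_t$ telescope. The mean of $\hat\tau_+$ is therefore
\[
\E[W\hat f_1]+\sum_t\E\psi_t-\E[e(X)Z]+\sum_t\E_t[(\hat\omega_t-\omega_t)b_t].
\]
By Step 1, the Cauchy--Schwarz inequality and Assumption \ref{as:rates}, this equals $\bar\tau+o_p(n^{-1/2})$.

\textbf{Step 3: Normality.} The estimator is a sum of independent terms, each bounded by $C/n$, and $s\ge(Dn)^{-1/2}$. The Berry--Esseen theorem shows that the centered and standardized estimator is within $Cn^{-1/2}$ of the standard normal law in Kolmogorov distance. Each sample variance has error $O_p(n^{-1/2})$, so $\hat s^2-s^2=O_p(n^{-3/2})$ and $\hat s/s\to_p1$. Together with Step 2, this gives $(\hat\tau_+-\bar\tau)/\hat s\to_dN(0,1)$. The remaining claims follow from $\tau\le\tau_+\le\bar\tau$ and $\bar\tau-\tau_+=J(\hat f)-\min_\cF J$. \qed

\end{document}
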